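\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\title{\textsc{Symbol length over Morava-isotropic extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a projective variety $h$-isotropic if its cobordism ideal is not contained in $(p,v_1,\dots,v_{h-1})$. Passing to its function field kills no Galois cohomology class of degree at most $h$. Over any field of characteristic $0$ containing $\mu_p$, we prove that every mod $p$ class of degree $d$ becomes a sum of at most $\binom{h-1}{d-1}$ symbols over such a function field. The bound depends neither on the field nor on the class, and it is optimal up to a factor $d^2$. The proof rests on a criterion which solves embedding problems for $p$-groups by counting commuting $h$-tuples. As an application, every $m$-dimensional quadratic form in $I^n$ becomes a sum of fewer than $m^{3.2}$ Pfister forms of fold $n$ over an extension preserving its splitting pattern. Over the ground field exponentially many can be needed, already for $n=3$.
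\end{abstract}

\section{Introduction}

The theorems of Voevodsky and Rost \cite{Vo} and of Orlov, Vishik and Voevodsky \cite{OVV} say that a Galois cohomology class is a sum of symbols and that a quadratic form in $I^n$ is a sum of $n$-fold Pfister forms. They do not say how many summands are required. The least numbers are called the \textit{symbol length} and the \textit{Pfister number}, and they can be very large. Brosnan, Reichstein and Vistoli \cite{BRV} showed that the form in $I^3$ attached to a generic $Spin_m$-torsor has Pfister number exponential in $m$. For $n\geq 4$ no algebraic group is known to play the role of $Spin_m$.

Motivic methods approach the same objects from another side. The subtle characteristic classes of Smirnov and Vishik \cite{SV} detect the filtration by the ideals $I^n$, and Tanania \cite{T} determined the relations among them for $Spin$-torsors. Such results constrain the discrete invariants of a form, for instance its $J$-invariant. In this paper we ask how much of the complexity of a class, or of a form, is visible to invariants of bounded size. We show that only a uniformly bounded amount is, and we determine its order of magnitude.

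Fix a prime $p$ and let $P_h=(p,v_1,\dots,v_{h-1})$ be the Landweber ideal in the Lazard ring. A projective variety $X$ is \textit{$h$-isotropic} if it receives a morphism from a smooth projective variety whose cobordism class is not in $P_h$. This is the notion of isotropy that goes with the $h$-th Morava K-theory, see Vishik \cite{Vi}. For $p=2$, examples are the quadrics of dimension at least $2^h-1$. If $X$ is smooth, connected and $h$-isotropic over $K$, then $K(X)/K$ is a mild extension. It is injective on Galois cohomology in degrees at most $h$, and a projective variety of dimension less than $p^h-1$ with no point of degree prime to $p$ does not acquire one (Proposition \ref{invisible}). Our main result is the following (see Theorems \ref{main} and \ref{lower}).

\begin{thm}\label{A}
Let $K$ be a field of characteristic $0$ containing $\mu_p$, and let $d,h\geq 1$. For every $\delta\in H^d(K,\Z/p)$ there is a smooth projective geometrically connected $h$-isotropic variety $X$ such that $\delta_{K(X)}$ is a sum of at most
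$$\binom{h-1}{d-1}$$
symbols. No bound smaller than $d^{-2}\binom{h-1}{d-1}$ is valid for all $K$ and $\delta$.
\end{thm}

By iteration, $K$ embeds in a field of $p$-cohomological dimension at most $h$ in which this bound holds for all classes, and in which no class of degree at most $h$ from $K$ has died (Theorem \ref{closure}). For quadratic forms we deduce the next statement (see Theorem \ref{pfister}).

\begin{thm}\label{B}
Let $q\in I^n(K)$, $n\geq1$, be a form of dimension $m\geq2$ over a field of characteristic $0$. There is a regular extension $F/K$ such that $q_F$ has the same splitting pattern as $q$ and has Pfister number less than $m^{3.2}$.
\end{thm}

Hence every splitting pattern of a form in $I^n$ is realized by a sum of polynomially many Pfister forms. In particular, the exponential complexity of generic $Spin$-torsors cannot be read from their splitting patterns.

The main tool is a numerical criterion for solving embedding problems. Here is its simplest case (see Theorem \ref{lift}).

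\begin{thm}\label{C}
Let $1\to N\to G\to Q\to 1$ be an extension of finite $p$-groups such that the integer $|\Hom(\Z^h,N)|/|N|$ is prime to $p$. Then every $Q$-torsor over a field $K$ as in Theorem \ref{A} lifts to a $G$-torsor over the function field of an $h$-isotropic variety.
\end{thm}

Earlier bounds on symbol length assume something about the field. Saltman \cite{Sa} and Krashen \cite{K} obtain bounds in all degrees from the finiteness of $u$-invariants or of indices, and Matzri \cite{Ma} treats degree $2$ over $C_r$-fields. A few cases of the upper bound in Theorem \ref{A} are known. For $d>h$ the bound is zero, and this case follows from the existence of Rost's norm varieties \cite{SJ}. For $p=d=h=2$ one can use function fields of Albert quadrics, as in Merkurjev's towers \cite{Me}. Field extensions that are invisible to a Morava K-theory are studied by Lavrenov and Sechin \cite{LS}.

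Several of our ideas come from chromatic homotopy theory. We use the characters of Hopkins, Kuhn and Ravenel \cite{HKR}, and Proposition \ref{integration} realizes by algebraic cycles the $K(h)$-local integration of Hopkins and Lurie \cite{HL} along a map $BG\to BQ$. The use of wreath products to lower the $p$-adic valuation of a cardinality is due to Carmeli, Schlank and Yanovski \cite{CSY}. The measures of Section 6 are modelled on the Morava K-theory of Eilenberg--MacLane spaces, computed by Ravenel and Wilson \cite{RW}. We prove directly the statements of this kind that we need.

We stress that our extensions are transcendental in general. We do not settle the question whether Pfister numbers in $I^n$ are bounded in terms of the dimension, for all $n$, over the ground field or over its extensions of odd degree.\\

\textbf{Outline.} Sections 2 and 3 fix the notation and establish the basic properties of $h$-isotropic varieties. In Section 4 we attach characters to equivariant cycles and prove the lifting criterion. In Section 5 we show how to produce a finite group which kills a given cohomology class and to which the criterion applies, provided that a certain $p$-adic sum is a unit. Section 6 exhibits such a sum. These results are assembled in Section 7 into the upper bound, and the lower bound is proved in Section 8. Sections 9 and 10 contain the applications to fields and to quadratic forms.

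\section{Notation}

A prime $p$ and an integer $h\geq 1$ are fixed throughout.

\begin{center}
\begin{tabular}{c|l}
$k_0$ & the subfield $\Q(\mu_p)$ of $\C$\\
$K$ & a field containing $k_0$\\
$H^d(K)$, $H^d(G)$ & Galois cohomology and group cohomology with $\Fp$-coefficients\\
$\Omega_*$, $MU^*$ & algebraic cobordism, complex cobordism\\
$\LL$ & the Lazard ring, graded by dimension\\
$v_i$ & the coefficient of $x^{p^i}$ in the universal $p$-series, so that $v_0=p$\\
$P_i$ & the ideal $(v_0,\dots,v_{i-1})$ of $\LL$, with $P_0=0$\\
$I(X)$ & the image of $\Omega_*(X)\to\LL$, for $X$ projective over a field\\
$G_h$ & the set $\Hom(\Z^h,G)$, for a finite $p$-group $G$\\
$T$ & the topological torus $(S^1)^h$\\
$\cF$ & the Lubin--Tate formal group law over $\Z_p$ with $[p](y)=py+y^{p^h}$\\
$V$ & the group of $p$-torsion points of $\cF$, an $\Fp$-space of dimension $h$\\
$R$, $\m$ & the ring of integers of a finite extension of $\Q_p$, its maximal ideal\\
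$\nu$ & the valuation of $R[1/p]$, normalized by $\nu(p)=p^h-1$\\
$\kappa$ & the integer $p^{\binom{h-1}{d-1}}$, where $d\geq 1$ is the degree under consideration
\end{tabular}
\end{center}

We identify $\mu_p$ with $\Z/p$. A \textit{symbol} in $H^d(K)$ is a product of $d$ classes of degree one. The ring $R$ is enlarged whenever necessary, so that it contains the finitely many torsion points of $\cF$ in use. Every nonzero element of $V$ has valuation $1$. Hence $\nu(v-v')=1$ for distinct $v,v'\in V$, since $v-v'$ and $v-_\cF v'$ differ by a unit factor. The homomorphism $\vartheta:\LL\to\Z_p$ classifying $\cF$ sends $P_h$ into $p\Z_p$.

\section{Preliminary results}

We begin with the facts about cobordism and norm varieties on which we rely. All fields have characteristic $0$.

\begin{thm}\label{LM}
The algebraic cobordism ring of a field is $\LL$, and the class $[Y]$ of a smooth projective variety is determined by its Chern numbers. For a projective scheme $X$, the $\LL$-module $\Omega_*(X)$ vanishes in negative dimensions and is generated in dimensions at most $\dim X$. If $Z\to Y$ is a morphism of smooth connected projective varieties with generic fiber $Z_\eta$, then $[Z\to Y]-[Z_\eta]\cdot 1$ is an $\LL$-linear combination of classes of positive codimension.
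\end{thm}
\begin{proof}
See \cite[Theorems 1.2.7 and 4.4.7]{LM}.
\end{proof}

\begin{thm}\label{Land}
The ideals $P_i$ are prime, and the universal $p$-series is congruent modulo $P_i$ to $v_ix^{p^i}$ plus higher terms, with $v_i\notin P_i$. Their union $P_\infty$ consists of the classes all of whose Chern numbers are divisible by $p$.
\end{thm}
\begin{proof}
See \cite{CF} and \cite{La}.
\end{proof}

\begin{thm}\label{Rost}
The norm residue map $K^M_d(K)/p\to H^d(K)$ is bijective. For a nonzero symbol $s\in H^d(K)$, $d\geq1$, there is a smooth connected projective variety $Z_s$ of dimension $p^{d-1}-1$ such that $s$ vanishes over an extension $L$ if and only if $(Z_s)_L$ has a closed point of degree prime to $p$. The kernel of $H^d(K)\to H^d(K(Z_s))$ is generated by $s$.
\end{thm}
\begin{proof}
See \cite{Vo} and \cite{SJ}, and \cite{OVV} and \cite{MS} for the last assertion.
\end{proof}

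For $i\geq 0$, a projective scheme $X$ is called $i$-isotropic if $I(X)\not\subset P_i$. This property is preserved by extensions of the base field, and it passes from the source of a morphism to its target.

\begin{lem}\label{basic}
Let $X$ be a projective $K$-scheme.
\begin{enumerate}
\item Let $Y$ be a smooth connected projective $h$-isotropic variety. If $X_{K(Y)}$ has a closed point of degree prime to $p$, then $X$ is $h$-isotropic.
\item If $X$ is $h$-isotropic and $\dim X<p^h-1$, then $X$ has a closed point of degree prime to $p$.
\end{enumerate}
\end{lem}
\begin{proof}
1) By resolution of singularities, there is a smooth projective $Z$ with a morphism to $X$ and a generically finite morphism to $Y$ of degree $e$ prime to $p$. By Theorem \ref{LM}, $[Z\to Y]-e$ is nilpotent in $\Omega^*(Y)$. So a power $e^r$ is a multiple of $[Z\to Y]$, and the projection formula gives $e^rI(Y)\subset I(Z)\subset I(X)$. Since $P_h$ is prime, $I(X)\not\subset P_h$.

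2) Otherwise every smooth projective variety mapping to $X$ has all its Chern numbers divisible by $p$, that is, $I(X)\subset P_\infty$. The ideal $I(X)$ is generated in dimensions less than $p^h-1$, where $P_\infty$ and $P_h$ coincide.
\end{proof}

\begin{prop}\label{invisible}
Let $Y$ be a smooth connected projective $h$-isotropic variety over $K$.
\begin{enumerate}
\item A projective $K$-scheme of dimension less than $p^h-1$ which has a closed point of degree prime to $p$ over $K(Y)$ has one over $K$.
\item The map $H^d(K)\to H^d(K(Y))$ is injective for $d\leq h$.
\end{enumerate}
\end{prop}
\begin{proof}
The first part is immediate from Lemma \ref{basic}. For the second, let $0\neq\delta\in H^d(K)$ with $1\leq d\leq h$. Write $\delta$ as a sum of symbols and split them one at a time by the varieties of Theorem \ref{Rost}. Over the last field $K'$ of this tower over which $\delta$ survives, it is a nonzero symbol $s$. Some component $Y'$ of $Y_{K'}$ is $h$-isotropic, and $K'(Y')\supset K(Y)$. The first part, applied to $Z_s$, shows that $s$ survives over $K'(Y')$.
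\end{proof}

\section{Characters of equivariant cycles}

The goal of this section is the lifting criterion. We first show that summing a function over the fibers of $G_h\to Q_h$, and dividing by the order of the kernel of $G\to Q$, can be carried out on algebraic cycles.

Equivariant complex cobordism will mean the Borel theory, formed as the limit over finite-dimensional approximations. Fix an isomorphism $\tau$ from $\Hom(\Z^h,\mu_{p^\infty}(\C))$ onto the group of torsion points of $\cF$. For $\Pi=(\Z/p^m)^h$ one has
$$MU^*(B\Pi)=MU^*[[x_1,\dots,x_h]]/([p^m](x_1),\dots,[p^m](x_h)).$$
So there is a continuous ring homomorphism $MU^*(B\Pi)\to R$ which extends $\vartheta$ and sends $c_1(\chi)$ to $\tau(\chi)$ for every character $\chi$ of $\Pi$. If $G$ is a finite $p$-group, every $\phi\in G_h$ factors through some $\Pi$. Pulling back a class $x\in MU^{ev}(BG)$, we obtain an element $x(\phi)\in R$. The function $\phi\mapsto x(\phi)$ is the \textit{character} of $x$, as in \cite{HKR}. Its value at the trivial homomorphism is obtained by applying $\vartheta$ to the image of $x$ in $MU^*=\LL$. A \textit{Chern function} on $G_h$ is an $R$-linear combination of characters of monomials in Chern classes of representations of $G$ defined over $k_0$.

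Let $\Gamma$ be a linear algebraic group over $k_0$. A \textit{$\Gamma$-cycle} $(Z\to U,c)$ consists of a projective equivariant morphism over $k_0$ from a smooth $\Gamma$-variety $Z$ to a linear representation $U$, together with a monomial $c$ in Chern classes of equivariant vector bundles on $Z$. Its class is the push-forward of $c$ to $MU^{ev}_\Gamma(U)=MU^{ev}(B\Gamma)$, computed on complex points.

Now fix a finite $p$-group $G$, and let $G'$ be a quotient of $G$. For a $G'$-variety $Z$ and a $G'$-torsor $E$ over a field $L\supset k_0$, write $Z_E$ for the twist of $Z$ by $E$. We call $Z$ \textit{liftable} if, for all such $L$ and $E$, the existence of an $L$-point on $Z_E$ implies that $E$ lifts to a $G$-torsor. A cycle $(Z\to U,c)$ is liftable if $Z$ is.

\begin{lem}\label{open}
A smooth quasi-projective $G'$-variety with a liftable dense invariant open subset is liftable.
\end{lem}
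\begin{proof}
If $Z_E$ has an $L$-point, then the twist of the open subset has an $L((s))$-point, by smoothness. So $E$ lifts over $L((s))$. It then lifts over $L$, because the map of absolute Galois groups $\Gal(L((s)))\to\Gal(L)$ has a section.
\end{proof}

Let $\omega$ be the invariant differential of $\cF$, normalized by $\omega=dz$ at $z=0$. For $f$ in the $\m$-adic completion of $R((z))$, let $\Res(f)\in R$ be the coefficient of $z^{-1}dz$ in $f\omega$. This is a continuous $R$-linear functional. A power series which is nonzero modulo $\m$ is invertible in the completion. The polynomial $[p](z)$ is monic with set of roots $V$, and $[p]^*\omega=p\omega$. So the residue theorem gives
\begin{equation}\label{residue}
\Res\Big(\frac{f(z)}{[p](z)}\Big)=\frac1p\sum_{v\in V}f(v)\qquad\text{for } f\in R[[z]].
\end{equation}

\begin{prop}\label{integration}
Let $G\to Q$ be a surjection of finite $p$-groups with kernel $N$, and let $c$ be a Chern function on $G_h$. Then the function
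$$\phi\longmapsto\frac1{|N|}\sum_{\psi\in G_h,\ \psi\mapsto\phi}c(\psi)$$
on $Q_h$ is an $R$-linear combination of characters of liftable $Q$-cycles. In particular, its values lie in $R$.
\end{prop}
\begin{proof}
If $N=1$, we can use cycles with $Z$ a point and $U=0$. In general, $G\to Q$ is a composite of surjections $G'\to G''$ with central kernel $C\cong\mu_p$. It is therefore enough to prove the following: if $x$ is the class of a liftable $G'$-cycle $(Z\to U,c_0)$, then
\begin{equation}\label{step}
\phi\longmapsto\frac1p\sum_{\psi\in G'_h,\ \psi\mapsto\phi}x(\psi)
\end{equation}
lies in the $R$-span of the characters of liftable $G''$-cycles. This span is a submodule of a finite free $R$-module, so it is $p$-adically closed.

\textit{Step 1: extension of the cycle.} Let $\widehat G=(G'\times\Gm)/C$ be the central product. It contains $G'$ as the kernel of the character $\lambda(g,s)=s^p$, and $\widehat G/\Gm=G''$. We also write $\lambda$ for the corresponding one-dimensional representation. Decomposing $U$ under $C$, we extend it to a representation of $\widehat G$ on which $\Gm$ has weights in $\{0,\dots,p-1\}$. We get a projective $\widehat G$-morphism
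$$Z'=\widehat G\times^{G'}Z\longrightarrow\widehat G\times^{G'}U=U\times(\lambda\smallsetminus0).$$
Extend it to a projective $\widehat G$-morphism $\overline Z\to U\oplus\lambda$ with $Z'$ dense in $\overline Z$. By equivariant flattening and resolution of singularities, we may assume that $\overline Z$ is smooth and that the bundles occurring in $c_0$ extend to $\widehat G$-bundles on $\overline Z$. This gives a $\widehat G$-cycle, with class $\overline x\in MU^{ev}(B\widehat G)$. Restricting to the open set $U\times(\lambda\smallsetminus 0)$, we see that $\overline x$ restricts to $x$ on $BG'$.

\textit{Step 2: construction of $G''$-cycles.} Let $W'\neq 0$ be a representation of $\widehat G$ over $k_0$ on which $\Gm$ has weight one. The group $G''$ acts on $\PP=(W'\smallsetminus0)/\Gm$, and there is a projective $G''$-morphism
$$\mathcal Z=(\overline Z\times(W'\smallsetminus0))/\Gm\longrightarrow\mathcal U=((U\oplus\lambda)\times(W'\smallsetminus0))/\Gm.$$
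As a vector bundle on $\PP$, the target is a sum of line bundles $\mathcal O(j)$ with $j\geq0$. Hence, with $U''=H^0(\PP,\mathcal U)$, the evaluation $U''\times\PP\to\mathcal U$ is a surjection of vector bundles. So
$$Z''=\mathcal Z\times_{\mathcal U}(U''\times\PP)$$
is smooth, and it is projective over the $G''$-representation $U''$. Let $Z''_0\subset Z''$ be the dense open subset lying over $\lambda\neq0$. The stack $[Z''_0/G'']$ maps to $[Z'/\widehat G]=[Z/G']$ over $BG''$. Thus $Z''_0$ is liftable, and so is $Z''$ by Lemma \ref{open}.

Let $c'$ be a monomial in Chern classes of representations of $\widehat G$ over $k_0$. The bundles occurring in $c_0$ and $c'$ descend to $\mathcal Z$, and we pull them back to $Z''$. By smooth base change and homotopy invariance, the resulting liftable $G''$-cycle has class $\pi_*(\overline xc')$. Here $\pi$ is the projection of $\PP$ to a point, and $\overline xc'$ is regarded as an element of $MU^{ev}_{\widehat G}(W'\smallsetminus0)=MU^{ev}_{G''}(\PP)$.

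\textit{Step 3: their characters.} Let $p^m$ be the exponent of $G'$ and $\Pi=(\Z/p^m)^h$. Take $\phi\in G''_h$.

Suppose that $\phi$ does not lift to $G'_h$. Then the preimage of $\phi(\Z^h)$ in $G'$ has commutator subgroup $C$, so $\Pi$ has no fixed point on $\PP(\C)$. Every stabilizer lies in the kernel of a nontrivial character of $\Pi$. By compactness, there is a nowhere vanishing equivariant map from $\PP(\C)$ to a sum of nontrivial characters $\chi_i$. Therefore $\prod c_1(\chi_i)$ annihilates the image of $\pi_*$. Since $\prod\tau(\chi_i)\neq0$, all the characters from Step 2 vanish at $\phi$, as does (\ref{step}).

Suppose now that $\phi$ has a lift $\psi$. Restriction along $\Pi\times\C^*\to\widehat G$ gives a homomorphism $MU^{ev}(B\widehat G)\to R[[z]]$, where $z$ is the first Chern class of the standard character of $\C^*$. Denote by $f(z)$, $c'(z)$ and $e_{W'}(z)$ the images of $\overline x$, of $c'$ and of the top Chern class of $W'$. Quillen's formula for the push-forward along a projective bundle \cite[Theorem 1]{Q} reads
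\begin{equation}\label{quillen}
\pi_*(\overline xc')(\phi)=\Res\big(f(z)c'(z)/e_{W'}(z)\big).
\end{equation}
The class $t=c_1(\lambda)$ has image $[p](z)$. The lifts of $\phi$ are the products $\psi\chi$ with $\chi\in\Hom(\Z^h,C)$, and $x(\psi\chi)=f(\tau(\chi))$. By (\ref{residue}), the value of (\ref{step}) at $\phi$ is $\Res(f/t)$.

\textit{Step 4: expansion of $1/t$.} Let $W$ be the representation of $G'$ induced from the standard character of $C=\mu_p$. It is defined over $k_0$, and we extend it to $\widehat G$ with weight one. Let $n=\dim W$ and $M=p^{mh}$. The polynomial $[p^m](y)$ has integer coefficients and is congruent to $y^M$ modulo $p$. Hence there are integer polynomials $b$ and $g$ such that
$$\prod_{i=1}^n[p^m](y_i)=\sigma_n^M-p\,b(\sigma_1,\dots,\sigma_n),\qquad\big([p^{m-1}](y)\big)^n=y\,g(y),$$
where the $\sigma_i$ are the elementary symmetric functions of the $y_i$. For any $\psi$, the Chern roots of $W$ in $R[[z]]$ have the form $z+_\cF\tau(\chi)$, with $\chi$ a character of $\Pi$. The series $[p^m]$ sends each of them to $[p^{m-1}](t)$. Writing $b$ for $b(c_1(W),\dots,c_n(W))$, we obtain $t\,g(t)=e_W^M-pb$ in $R[[z]]$. Consequently
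$$\Res\Big(\frac ft\Big)=\sum_{j\geq0}p^j\Res\Big(\frac{f\,g(t)\,b^j}{e_W^{M(j+1)}}\Big).$$
Apply (\ref{quillen}) with $W'=W^{\oplus M(j+1)}$. The $j$-th residue is the value at $\phi$ of an integer combination of characters of liftable $G''$-cycles, and this combination does not depend on $\phi$. So (\ref{step}) is a $p$-adic limit of elements of their span, which completes the proof.
\end{proof}

We can now prove the lifting criterion. Theorem \ref{C} is the case $c=1$.

\begin{thm}\label{lift}
Let $G\to Q$ be a surjection of finite $p$-groups with kernel $N$. Suppose that there is a Chern function $c$ on $G_h$ with
$$\frac1{|N|}\sum_{\psi\in N_h}c(\psi)\in R^\times.$$
Then, for every $Q$-torsor $E$ over $K$, there is a smooth projective geometrically connected $h$-isotropic variety $X$ such that $E$ lifts to a $G$-torsor over $K(X)$.
\end{thm}
\begin{proof}
Evaluate the function of Proposition \ref{integration} at the trivial homomorphism. We find a liftable $Q$-cycle $(Z\to U,c_0)$ whose non-equivariant class $a\in\LL$ satisfies $\vartheta(a)\notin p\Z_p$. Hence $a\notin P_h$.

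By Hilbert's Theorem 90, $U_E$ is an affine space over $K$. By generic smoothness, it has a $K$-point above which $Z_E\to U_E$ is smooth. Let $Y$ be the fiber. The bundles in $c_0$ can be twisted as well, and they give a class in $\Omega_*(Y)$. Its push-forward to $\LL$ is determined, by the same formula as in topology, by the mixed Chern numbers of these bundles and of the tangent bundle. These numbers are constant in smooth projective families and invariant under field extensions, and the twist disappears over $\overline K$. So the push-forward equals $a$, and some connected component $Y'$ of $Y$ is $h$-isotropic. Since $Z$ is liftable, $E$ lifts over $K(Y')$.

Let $U_0$ be the open subset of the regular representation of $G$ on which the action is free, and let $X$ be a smooth projective compactification of $(U_0/N)_E$. It is geometrically connected. By Hilbert's Theorem 90 again, $(U_0/N)_E$ has a point over an extension $L$ exactly when $E_L$ lifts to $G$. Thus $E$ lifts over $K(X)$, and $X$ has a $K(Y')$-point. By Lemma \ref{basic}, $X$ is $h$-isotropic.
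\end{proof}

\section{Covers of $p$-finite spaces}

The vanishing of a class of degree $d$ is a lifting problem with fiber $K(\Fp,d-1)$. In this section we replace it by a lifting problem for finite groups, while keeping control of the sum in Theorem \ref{lift}.

A space is \textit{$p$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all of which are finite $p$-groups. Fibers, fiber products and orbits are taken in the homotopy sense. The \textit{cardinality} of a $p$-finite space is
$$|X|=\sum_{x\in\pi_0X}\ \prod_{i\geq1}|\pi_i(X,x)|^{(-1)^i}.$$
For a function $u$ on $\pi_0X$, we write $\int_Xu$ for the same sum weighted by $u$. The mapping space $X^T$ is again $p$-finite. For a map $f:Y\to X$ of $p$-finite spaces and $\phi\in X^T$, let $n_f(\phi)$ be the cardinality of the fiber of $Y^T\to X^T$ over $\phi$. The long exact homotopy sequence gives
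\begin{equation}\label{fubini}
\int_{Y^T}u\circ f=\int_{X^T}u\cdot n_f.
\end{equation}
In the same way, for $g:B\to Y$, the number $n_{fg}(\phi)$ is the integral of $n_g$ over the fiber of $Y^T\to X^T$ over $\phi$. Only finitely many denominators occur in these integrals, and they depend only on $f$. So, given $f$ and $k$, there is $k'$ such that
\begin{equation}\label{precision}
n_g\equiv1\pmod{p^{k'}}\quad\Longrightarrow\quad n_{fg}\equiv n_f\pmod{p^k}.
\end{equation}

\begin{lem}\label{congruence}
The function $n_f$ takes integer values. If $X$ is connected, it is constant modulo $p$.
\end{lem}
\begin{proof}
Write $T=T'\times S^1$, where $S^1$ is any one of the $h$ factors. Regard $\phi$ as a loop in $X^{T'}$, and let $\Phi$ be the fiber of $Y^{T'}\to X^{T'}$ over the base point of this loop. Let $\sigma$ be the monodromy on $\Phi$. The fiber over $\phi$ is the space of points $y\in\Phi$ equipped with a path from $y$ to $\sigma y$. A component $\Phi_0$ of $\Phi$ contributes $|\Phi_0|\cdot|\Omega\Phi_0|=1$ to its cardinality if $\sigma$ preserves $\Phi_0$, and $0$ otherwise. So $n_f(\phi)$ is the number of fixed points of $\sigma$ on $\pi_0\Phi$.

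The fundamental groups of $X^{T'}$ are $p$-groups, so this number is congruent modulo $p$ to the number of elements of $\pi_0\Phi$. The latter is the value of $n_f$ at the composite $T\to T'\subset T\xrightarrow{\phi}X$. Treating the $h$ factors in turn, we reach a constant map.
\end{proof}

\begin{prop}\label{cover}
Let $X$ be a $p$-finite space and $k\geq1$. There is a map $f:B\to X$, where $B$ is a finite disjoint union of classifying spaces of finite $p$-groups, such that $n_f\equiv1\pmod{p^k}$.
\end{prop}
\begin{proof}
Call a space $m$-truncated if its homotopy groups vanish above degree $m$. By (\ref{precision}) and induction on $m$, it suffices to treat a connected $m$-truncated $X$ with $m\geq2$, and to find an $(m-1)$-truncated $p$-finite space over $X$ whose function $n$ is congruent to $1$ modulo $p^k$. Note that a fiber product over $X$ of $(m-1)$-truncated spaces is $(m-1)$-truncated.

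Let $Y$ be a nonempty $(m-1)$-truncated $p$-finite space over $X$, for instance a point. Let $\Phi$ be the fiber of $Y\to X$. The value of $n$ at a constant map is the positive integer $a=|\Phi^T|$. Consider
$$Y'=(Y\times_X\dots\times_XY)_{hC_p}\longrightarrow X,$$
where the cyclic group $C_p$ permutes the $p$ factors. The space $Y'$ is $p$-finite and $(m-1)$-truncated, and its fiber is $\Phi'=(\Phi^p)_{hC_p}$. The space $(BC_p)^T$ has $p^h$ components, each of cardinality $1/p$. The fiber of $\Phi'^T\to(BC_p)^T$ over a $C_p$-covering $\widetilde T\to T$ is $\Phi^{\widetilde T}$. The trivial covering consists of $p$ copies of $T$, and every other one is homeomorphic to $T$. Hence
$$|\Phi'^T|=\frac{a^p+(p^h-1)a}{p}.$$
If $p$ divides $a$, the $p$-adic valuation of this number is one less than that of $a$. Iterating, we find $Y$ for which $a$ is prime to $p$. By Lemma \ref{congruence}, all values of its function $n$ are then prime to $p$. The function $n$ is multiplicative for fiber products over $X$, so the $(p-1)p^{k-1}$-fold fiber power of $Y$ has the required property.
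\end{proof}

Let $A=\mu_p^r$. By means of $\tau$ we identify $A_h$ with $V^r$. The first Chern classes of the coordinate characters of $A$ then become the coordinate functions $y_1,\dots,y_r$ on $V^r$. So every polynomial in $R[y_1,\dots,y_r]$ is a Chern function. An element $v\in A_h$ can also be viewed as a map $T\to BA$.

\begin{prop}\label{group}
Let $Q$ be a finite $p$-group, $\delta\in H^d(Q)$, $\varepsilon\in H^d(A)$ and $c\in R[y_1,\dots,y_r]$. Then
$$S=\frac{\kappa}{|A|}\sum_{v\in V^r,\ v^*\varepsilon=0}c(v)$$
belongs to $R$. If $S$ is a unit, there are a finite $p$-group $G$ and a homomorphism $G\to A\times Q$ such that $\varepsilon$ and $\delta$ have the same image in $H^d(G)$, and such that $G\to Q$ is surjective and satisfies the hypothesis of Theorem \ref{lift}.
\end{prop}
\begin{proof}
Let $f:X\to BA\times BQ$ be the fiber of $\varepsilon-\delta:BA\times BQ\to K(\Fp,d)$. For $v\in V^r$, write $(v,1)$ for the map $T\to BA\times BQ$ with constant second component. Then $n_f(v,1)=0$ if $v^*\varepsilon\neq0$. If $v^*\varepsilon=0$, then
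$$n_f(v,1)=|K(\Fp,d-1)^T|=\prod_{i\geq0}|H^{d-1-i}(T,\Fp)|^{(-1)^i}=\kappa,$$
because $\sum_i(-1)^i\binom h{d-1-i}=\binom{h-1}{d-1}$. By Proposition \ref{cover} and (\ref{precision}), there is a map $g:B=\coprod_jBG_j\to X$ with $n_{fg}\equiv n_f\pmod{p|A|}$.

Let $B_0$ be the fiber of $B\to BQ$. By (\ref{fubini}), applied to $B_0\to BA$,
$$\int_{B_0^T}c=\frac1{|A|}\sum_{v\in V^r}c(v)\,n_{fg}(v,1)\equiv S\pmod{pR}.$$
Let $Q_j$ and $N_j$ be the image and the kernel of $G_j\to Q$. The space $B_0$ consists of $[Q:Q_j]$ copies of $BN_j$ for each $j$. So the same integral equals
$$\sum_j[Q:Q_j]\cdot S_j,\qquad\text{where } S_j=\frac1{|N_j|}\sum_{\psi\in(N_j)_h}c(\psi).$$
Each $S_j$ lies in $R$, by Proposition \ref{integration}. Hence $S\in R$. If $S$ is a unit, then for some $j$ we have $Q_j=Q$ and $S_j\in R^\times$. We take $G=G_j$. The class $\varepsilon-\delta$ vanishes on $BG$ because it vanishes on $X$.
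\end{proof}

\section{Some measures on $\bigwedge^dV$}

In this section we find a class $\varepsilon$ with few symbols for which the sum $S$ of Proposition \ref{group} can be made a unit. We first do so with $p-1$ symbols for each basis vector of $\bigwedge^dV=H^d(T,\Fp)$, where the computation is triangular. We then merge the symbols that have the same first $d-1$ indices. We assume $d\geq2$.

A \textit{measure} on a finite set is a function with values in $R[1/p]$. It acts on other functions by summation. The local ring $R[y]/([p](y))$ is a ring of functions on $V$. Let $\cD$ be its $R$-dual, regarded as a module of measures on $V$. It has a basis $\gamma_0,\dots,\gamma_{p^h-1}$, where $\gamma_a$ extracts the coefficient of $y^a$. For a nonempty subset $\Sigma\subset V$, let $w_\Sigma$ be the divided difference on $\Sigma$. This is the measure supported on $\Sigma$ with
$$w_\Sigma(v)=\prod_{v'\in\Sigma\smallsetminus\{v\}}(v-v')^{-1},$$
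the differences being taken in $R$.

\begin{lem}\label{D}
\begin{enumerate}
\item Every element of $\cD$ has the form $v\mapsto c(v)/p$ with $c\in R[y]$.
\item If $\Sigma$ has $a+1$ elements, then $w_\Sigma\in\cD$ and $w_\Sigma\equiv\gamma_a\pmod{\m\cD}$. The values of $w_\Sigma$ on $\Sigma$ have valuation $-a$, and their sum is zero if $a>0$.
\item The image of $\gamma_a$ under the diagonal $V\to V^n$ lies in $\cD^{\otimes n}$. Modulo $\m\cD^{\otimes n}$ it equals $\sum\gamma_{a_1}\otimes\dots\otimes\gamma_{a_n}$, where the sum is over $a_1+\dots+a_n=a$.
\end{enumerate}
\end{lem}
\begin{proof}
By Euler's lemma on the inverse different, $\cD$ is generated over $R[y]$ by $1/[p]'(y)$. Now $[p]'(y)=p(1+p^{h-1}y^{p^h-1})$, and the second factor is a unit of $R[y]/([p](y))$. This proves 1). The value of $w_\Sigma$ on $y^k$ is the complete symmetric function of degree $k-a$ in the elements of $\Sigma$. It is $0$ for $k<a$, it is $1$ for $k=a$, and it lies in $\m$ for $k>a$. Together with $\nu(v-v')=1$, this proves 2). Finally, 3) holds because $[p](y)\equiv y^{p^h}$ modulo $\m$.
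\end{proof}

For $\alpha_1,\dots,\alpha_d\in\cD$, let $\alpha_1\circ\dots\circ\alpha_d$ be the image of the product measure under the wedge product $V^d\to\bigwedge^dV$. Measures on $\bigwedge^dV$ are multiplied by convolution. Let $\cM$ be the $R$-algebra generated by the measures $\alpha_1\circ\dots\circ\alpha_d$. It contains all point masses, because $\cD$ does. Put
$$D=\nu(\kappa)=(p^h-1)\binom{h-1}{d-1}.$$

\begin{lem}\label{integral}
For all $\mu\in\cM$ and $u\in\bigwedge^dV$ we have $\nu(\mu(u))\geq-D$.
\end{lem}
\begin{proof}
After multiplying by a point mass, we may assume that $u=0$. We may also assume that $\mu$ is a product of $l$ generators. Let $A=\mu_p^{dl}$, and let $\varepsilon$ be the sum of $l$ products of $d$ coordinate characters, each character occurring once. By Lemma \ref{D}(1), $\kappa\mu(0)$ is a sum $S$ as in Proposition \ref{group}, with $Q=1$. So it lies in $R$.
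\end{proof}

Choose a basis $e_0,\dots,e_{h-1}$ of the $\Fp$-space $V$, and let $V_i$ be the span of $e_0,\dots,e_{i-1}$. The set $\Sigma_i=\{0\}\cup(e_i+V_i)$ has $p^i+1$ elements. For a subset $I=\{i_1<\dots<i_d\}$ of $\{0,\dots,h-1\}$, put
$$e_I=e_{i_1}\wedge\dots\wedge e_{i_d},\qquad\deg I=p^{i_1}+\dots+p^{i_d},\qquad\rho_I=w_{\Sigma_{i_1}}\circ\dots\circ w_{\Sigma_{i_d}}.$$
We order these subsets lexicographically, comparing smallest elements first. For an initial segment $\cI$ of this order, let $\Lambda_\cI$ be the span of the $e_I$ with $I\in\cI$, and let $D_\cI=(p-1)\sum_{I\in\cI}\deg I$. Each index belongs to $\binom{h-1}{d-1}$ of the subsets, so $D_\cI=D$ when $\cI$ contains all of them.

\begin{lem}\label{triangular}
Let $\cI$ be an initial segment, possibly empty, and let $\rho=\prod_{I\notin\cI}\rho_I^{p-1}$.
\begin{enumerate}
\item The measure $\rho$ vanishes on $\Lambda_\cI\smallsetminus\{0\}$, and $\nu(\rho(0))=D_\cI-D$.
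\item If $\mu\in\cM$ is supported on $\Lambda_\cI$, then all its values have valuation at least $-D_\cI$.
\end{enumerate}
\end{lem}
\begin{proof}
The wedge product of nonzero elements of $\Sigma_{i_1},\dots,\Sigma_{i_d}$ is $e_I$ plus a combination of earlier basis vectors. So $\rho_I(0)$ is the mass of the tuples having some zero entry. The total mass is zero, and the tuples without zero entry have mass $\prod_{i\in I}(-w_{\Sigma_i}(0))$. Hence $\nu(\rho_I(0))=-\deg I$.

Choose a point in the support of each factor of $\rho$, and suppose that not all of them are zero. Let $I$ be the last subset for which a nonzero point was chosen. In the sum of the points, the coefficient of $e_I$ is one of $1,\dots,p-1$. So the sum is not in $\Lambda_\cI$. This proves 1).

For $\mu$ as in 2) and $u\in\Lambda_\cI$, it follows that $(\mu\rho)(u)=\mu(u)\rho(0)$. Now apply Lemma \ref{integral} to $\mu\rho$.
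\end{proof}

Let $J=\{i_1<\dots<i_{d-1}\}$ be one of the $\binom{h-1}{d-1}$ subsets of $\{0,\dots,h-2\}$ with $d-1$ elements. Let $j_1,\dots,j_n$ be the list of the integers $j$ with $i_{d-1}<j<h$, each repeated $p-1$ times. Then $n=(p-1)(h-1-i_{d-1})$, so that $np^{i_k}<p^h$ for all $k$. Define $\mu_J$ as the image of
\begin{equation}\label{product}
\gamma_{np^{i_1}}\otimes\dots\otimes\gamma_{np^{i_{d-1}}}\otimes\gamma_{p^{j_1}}\otimes\dots\otimes\gamma_{p^{j_n}}
\end{equation}
under the map
$$V^{d-1}\times V^n\to\textstyle\bigwedge^dV,\qquad(u,x)\mapsto u_1\wedge\dots\wedge u_{d-1}\wedge(x_1+\dots+x_n).$$

\begin{prop}\label{unit}
The measure $\mu=\prod_J\mu_J$ satisfies $\kappa\mu(0)\in R^\times$.
\end{prop}
\begin{proof}
If $d>h$, the product is empty and $\kappa=1$. Suppose that $d\leq h$. By Lemma \ref{D}(3), $\mu_J$ belongs to $\cM$, and
$$\mu_J\equiv\sum_{(a_{ks})}\ \prod_{s=1}^n\gamma_{a_{1s}}\circ\dots\circ\gamma_{a_{d-1,s}}\circ\gamma_{p^{j_s}}\pmod{\m\cM}.$$
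The sum runs over the arrays of non-negative integers with $\sum_sa_{ks}=np^{i_k}$ for each $k$. Multiplying these expressions, we write $\mu$ modulo $\m\cM$ as a sum of terms, indexed by the choice of an array for each $J$.

By Lemma \ref{integral}, the class of $\kappa\mu'(0)$ in $R/\m$ depends only on the class of $\mu'$ in $\cM/\m\cM$. So, in any term, we may replace each occurrence of $\gamma_a$ by $w_\Sigma$, for any $\Sigma$ with $a+1$ elements. Define the degree of a factor $\gamma_{b_1}\circ\dots\circ\gamma_{b_d}$ to be $b_1+\dots+b_d$. After the replacement, a factor of degree $b$ has values of valuation at least $-b$. In every term, the degrees of the factors add up to $D$.

Call an array standard if $a_{ks}=p^{i_k}$ for all $k$ and $s$. The term in which all arrays are standard is congruent to $\prod_I\rho_I^{p-1}$. By Lemma \ref{triangular}(1) with $\cI=\emptyset$, it contributes a unit to $\kappa\mu(0)$. It remains to show that every other term contributes an element of $\m$.

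Fix such a term. Let $J$ be the lexicographically first subset whose array is not standard, and let $k$ be least such that some $a_{ks}$ differs from $p^{i_k}$. Since $\sum_sa_{ks}=np^{i_k}$, there is an $s$ with $a_{ks}<p^{i_k}$. Let $\cI$ be the initial segment formed by the subsets whose $d-1$ smallest elements precede $J$. The factors coming from the subsets before $J$ can be replaced by $\prod_{I\in\cI}\rho_I^{p-1}$. This product has total degree $D_\cI$ and is supported on $\Lambda_\cI$.

In the $s$-th factor for $J$, use the sets $\Sigma_{i_1},\dots,\Sigma_{i_{k-1}}$ in the first $k-1$ places and a subset of $V_{i_k}$ in the $k$-th place. This is possible because $a_{ks}+1\leq p^{i_k}$. Call the resulting factor $\beta$, and let $b$ be its degree. Then $b\geq p^{j_s}>0$. Suppose that $e_I$ occurs in a point of the support of $\beta$. The $l$-th smallest element of $I$ is then at most $i_l$ for $l<k$, and the $k$-th smallest is less than $i_k$. So $I\in\cI$, which shows that $\beta$ is supported on $\Lambda_\cI$.

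By Lemma \ref{triangular}(2), the values of $\beta\prod_{I\in\cI}\rho_I^{p-1}$ have valuation at least $-D_\cI$. The remaining factors have total degree $D-D_\cI-b$. So all values of the modified term have valuation at least $b-D>-D$, as required.
\end{proof}

\section{Symbol length over $h$-isotropic extensions}

We now combine the three previous sections.

\begin{thm}\label{main}
For every $d\geq1$ and $\delta\in H^d(K)$, there is a smooth projective geometrically connected $h$-isotropic variety $X$ over $K$ such that $\delta_{K(X)}$ is a sum of at most $\binom{h-1}{d-1}$ symbols.
\end{thm}
\begin{proof}
For $d=1$ there is nothing to prove, so let $d\geq2$. Since $\delta$ is a sum of symbols, it is the pull-back of a class $\delta_0\in H^d(Q)$ along a continuous homomorphism $\Gal(K)\to Q$, for some finite $p$-group $Q$. Let $E$ be the corresponding $Q$-torsor.

Let $A$ be a product of copies of $\mu_p$, with coordinate characters $u_{J,1},\dots,u_{J,d-1},x_{J,1},\dots,x_{J,n}$ for each subset $J$ of Section 6, where $n$ depends on $J$. Put
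$$\varepsilon=\sum_Ju_{J,1}\cup\dots\cup u_{J,d-1}\cup(x_{J,1}+\dots+x_{J,n})\in H^d(A).$$
This is a sum of $\binom{h-1}{d-1}$ products of classes of degree one.

By Lemma \ref{D}(1), the tensor product over $J$ of the measures (\ref{product}) has the form $c/|A|$, for a polynomial $c$ over $R$. Its image under the map $A_h\to H^d(T,\Fp)=\bigwedge^dV$, $v\mapsto v^*\varepsilon$, is $\mu=\prod_J\mu_J$. So the sum $S$ of Proposition \ref{group} equals $\kappa\mu(0)$, which is a unit by Proposition \ref{unit}.

We obtain a homomorphism $G\to A\times Q$ such that $\varepsilon=\delta_0$ in $H^d(G)$ and such that Theorem \ref{lift} applies to $G\to Q$. That theorem provides $X$, together with a lift $\Gal(K(X))\to G$ of the homomorphism to $Q$. Hence $\delta_{K(X)}$ is the pull-back of $\varepsilon$ along $\Gal(K(X))\to G\to A$.
\end{proof}

\begin{rem}
\normalfont
The norm residue theorem was used only to see that $\delta$ comes from a finite $p$-group. By Sylow's theorem, this is automatic after a finite extension of degree prime to $p$. So, if $X$ is only required to be connected, the proof is independent of Theorem \ref{Rost}.
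\end{rem}

\section{The lower bound}

In this section we show that, for fixed $d$, the bound of Theorem \ref{main} has the correct order of growth in $h$. The following lemma is in the spirit of the fixed point theorem of Conner and Floyd \cite{CF}. For $h=1$, compare \cite{ELW}.

\begin{lem}\label{valuation}
Let $k$ be a field of characteristic $0$, let $i\geq1$, and let $X$ be a smooth connected projective $i$-isotropic variety over $k(t)$. The $t$-adic valuation extends to a discrete valuation of the function field of $X$ whose ramification index is prime to $p$, and whose residue field is the function field of a smooth projective $(i-1)$-isotropic $k$-variety.
\end{lem}
\begin{proof}
Choose a smooth projective $k$-variety $\mathcal X\to\PP^1$ with generic fiber $X$, whose fiber over $t=0$ is $\sum m_lD_l$ with all $D_l$ smooth and connected. We must show that some $D_l$ with $p\nmid m_l$ is $(i-1)$-isotropic. Suppose that none is.

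Write $\deg:\Omega^*(\mathcal X)\to\LL$ for the push-forward, and let $f$ be the class of a general fiber. There is a smooth projective $Y\to X$ with $[Y]\notin P_i$. Extending it over $\PP^1$, we get $z\in\Omega^*(\mathcal X)$ with $\deg(fz)=[Y]$. Let $x$ be the first Chern class of the divisor $\sum_{p\mid m_l}(m_l/p)D_l$. Then $fx=0$, and $f\equiv[p](x)$ modulo the ideal generated by the classes of the $D_l$ with $p\nmid m_l$. Here $[p]$ is the universal $p$-series. By our assumption, $\deg$ maps this ideal into $P_{i-1}$. So, in the domain $\LL/P_{i-1}$,
$$\deg([p](x)z)=[Y],\qquad\deg(x^j[p](x)z)=0\quad\text{for } j\geq1.$$
Put $r=p^{i-1}$ and $b_j=\deg(x^jz)\in\LL/P_{i-1}$. Recall that $[p](x)=v_{i-1}x^r+\dots$ over this ring. If the largest $j$ with $b_j\neq0$ exceeded $r$, we would get $0=\deg(x^{j-r}[p](x)z)=v_{i-1}b_j$, which is impossible. Thus $b_j=0$ for $j>r$, and $[Y]=v_{i-1}b_r$. This contradicts $[Y]\notin P_i$.
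\end{proof}

\begin{thm}\label{lower}
Let $k\supset k_0$ be a field, $K=k(t_1,\dots,t_h)$ and $1\leq d\leq h$. There is a class $\delta\in H^d(K)$ whose symbol length over $K(X)$ is at least $d^{-2}\binom{h-1}{d-1}$ for every smooth connected projective $h$-isotropic $X$.
\end{thm}
\begin{proof}
At most $p^{hdl}$ elements of $\bigwedge^d\Fp^h$ are sums of $l$ decomposable vectors. So there is an element $\xi$ which requires at least $\binom hd/(hd)=d^{-2}\binom{h-1}{d-1}$ of them. Write $\xi$ in the standard basis, and let $\delta$ be the same linear combination of the symbols $(t_{i_1},\dots,t_{i_d})$.

Apply Lemma \ref{valuation} successively to $t_h,\dots,t_1$, and compose the valuations. We get a valuation $w$ of $K(X)$ whose value group $\Gamma$ contains $\bigoplus_i\Z\,w(t_i)$ with index prime to $p$. Thus $\Gamma/p=\Fp^h$. Since $w(a)\wedge w(1-a)=0$, the rule $(a_1,\dots,a_d)\mapsto w(a_1)\wedge\dots\wedge w(a_d)$ defines a homomorphism
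$$H^d(K(X))=K^M_d(K(X))/p\longrightarrow\textstyle\bigwedge^d\Fp^h.$$
It sends symbols to decomposable vectors and $\delta$ to $\xi$.
\end{proof}

\section{Fields with bounded symbol length}

Theorem \ref{main} can be applied to all classes at once, by a tower construction as in \cite{Me}.

\begin{thm}\label{closure}
There is a regular extension $F/K$ with the following properties.
\begin{enumerate}
\item For every finite extension $F'/F$ and every $d\geq1$, each class in $H^d(F')$ is a sum of at most $\binom{h-1}{d-1}$ symbols. In particular, $F$ has $p$-cohomological dimension at most $h$.
\item Let $L/K$ be any extension, and let $LF$ be the field of fractions of $L\otimes_KF$. Then $H^d(L)\to H^d(LF)$ is injective for $d\leq h$. Moreover, a projective $L$-scheme of dimension less than $p^h-1$ has a closed point of degree prime to $p$ if it has one over $LF$.
\end{enumerate}
\end{thm}
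\begin{proof}
Call an extension elementary if it is the function field of a smooth projective geometrically connected $h$-isotropic variety. Let $K'/K$ be finite and $\delta\in H^d(K')$, and let $X$ be the $K'$-variety given by Theorem \ref{main}. Choose $Y\to X$ with $[Y]\notin P_h$. Over $\overline K$, the Weil restriction $R_{K'/K}Y$ is a product of conjugates of $Y$, so its class is $[Y]^{[K':K]}\notin P_h$. Hence $K_1=K(R_{K'/K}X)$ is an elementary extension of $K$. The field $K'\otimes_KK_1$ contains $K'(X)$, so $\delta$ satisfies the bound over it.

By transfinite induction, we treat in this way all pairs $(K',\delta)$. We then repeat the procedure over the resulting field, countably many times, and let $F$ be the union. Every class over a finite extension of $F$ is defined at one of these stages, which gives the bound in 1). The bound is zero for $d=h+1$, whence the statement on cohomological dimension.

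The extension $LF/L$ is again the union of a well-ordered tower of elementary extensions. So 2) follows from Proposition \ref{invisible}.
\end{proof}

\section{Pfister numbers of quadratic forms from $I^n$}

In this last section $p=2$, so that $K$ is any field of characteristic $0$. The Pfister number of $q\in I^n(K)$ is the least $r$ such that $q=\pm\pi_1\pm\dots\pm\pi_r$ in the Witt ring, where the $\pi_i$ are $n$-fold Pfister forms. The splitting pattern of $q$ is the set of the Witt indices of $q$ over all extensions of $K$. For the standard facts used below, see \cite{EKM}.

\begin{thm}\label{pfister}
Let $q\in I^n(K)$, $n\geq1$, have dimension $m\geq2$. There is a regular extension $F/K$ such that the Pfister number of $q_F$ is less than $m^{3.2}$, and such that $q_L$ and $q_{LF}$ have the same Witt index for every extension $L/K$. In particular, $q$ and $q_F$ have the same splitting pattern.
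\end{thm}
\begin{proof}
Let $h$ be the least integer with $2^h-1>m^2/4$, and let $F$ be the field of Theorem \ref{closure}. The Grassmannians of totally isotropic subspaces of $q$ have dimension at most $m^2/4$. So the assertion on Witt indices follows from Theorem \ref{closure}(2) and Springer's theorem.

By \cite{OVV} and Theorem \ref{Rost}, we have $I^d(F)/I^{d+1}(F)\cong H^d(F)$, with Pfister forms corresponding to symbols. These groups vanish for $d>h$, so $I^{h+1}(F)=0$ by the Arason--Pfister theorem. Subtracting Pfister forms degree by degree, we write $q_F$ as a sum which has at most $\binom{h-1}{d-1}$ Pfister forms of fold $d$ for each $d$ with $n\leq d\leq h$. The identity
$$\prod_{i=1}^{l}(1-\langle a_i\rangle)=\sum_{\emptyset\neq S\subset\{1,\dots,l\}}(-1)^{|S|+1}\Big(1-\big\langle\textstyle\prod_{i\in S}a_i\big\rangle\Big),$$
with $l=d-n+1$, expresses a $d$-fold Pfister form as a signed sum of fewer than $2^{d-n+1}$ Pfister forms of fold $n$. So the Pfister number of $q_F$ is at most
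$$\sum_{d=1}^h\binom{h-1}{d-1}2^{d}=2\cdot3^{h-1}.$$
By the minimality of $h$, we have $2^{h-1}\leq m^2/4+1\leq m^2/2$. Therefore $2\cdot3^{h-1}\leq\frac23m^{2\log_23}<m^{3.2}$.
\end{proof}

For $n=3$, this should be compared with the lower bound $(2^{(m+4)/4}-m-2)/7$ proved in \cite{BRV} for suitable forms of even dimension $m$ in $I^3$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BRV} P. Brosnan, Z. Reichstein, A. Vistoli, \textit{Essential dimension, spinor groups, and quadratic forms}, Ann. of Math. 171 (2010).

\bibitem{CSY} S. Carmeli, T. M. Schlank, L. Yanovski, \textit{Ambidexterity in chromatic homotopy theory}, Invent. Math. 228 (2022).

\bibitem{CF} P. E. Conner, E. E. Floyd, \textit{Differentiable periodic maps}, Springer, 1964.

\bibitem{EKM} R. Elman, N. Karpenko, A. Merkurjev, \textit{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.

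\bibitem{ELW} H. Esnault, M. Levine, O. Wittenberg, \textit{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015).

\bibitem{HKR} M. J. Hopkins, N. J. Kuhn, D. C. Ravenel, \textit{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000).

\bibitem{HL} M. J. Hopkins, J. Lurie, \textit{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem{K} D. Krashen, \textit{Period and index, symbol lengths, and generic splittings in Galois cohomology}, Bull. Lond. Math. Soc. 48 (2016); arXiv:1305.5217.

\bibitem{La} P. S. Landweber, \textit{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. 17 (1973).

\bibitem{LS} A. Lavrenov, P. Sechin, \textit{Invertible Morava motives in quadrics}, arXiv:2504.20029.

\bibitem{LM} M. Levine, F. Morel, \textit{Algebraic cobordism}, Springer, 2007.

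\bibitem{Ma} E. Matzri, \textit{Symbol length in the Brauer group of a field}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Me} A. Merkurjev, \textit{Simple algebras and quadratic forms}, Math. USSR Izv. 38 (1992).

\bibitem{MS} A. Merkurjev, A. Suslin, \textit{Motivic cohomology of the simplicial motive of a Rost variety}, J. Pure Appl. Algebra 214 (2010).

\bibitem{OVV} D. Orlov, A. Vishik, V. Voevodsky, \textit{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).

\bibitem{Q} D. Quillen, \textit{On the formal group laws of unoriented and complex cobordism theory}, Bull. Amer. Math. Soc. 75 (1969).

\bibitem{RW} D. C. Ravenel, W. S. Wilson, \textit{The Morava K-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. 102 (1980).

\bibitem{Sa} D. J. Saltman, \textit{Finite $u$ invariant and bounds on cohomology symbol lengths}, Doc. Math., Extra Volume (2015); arXiv:1111.6548.

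\bibitem{SV} A. Smirnov, A. Vishik, \textit{Subtle characteristic classes}, arXiv:1401.6661.

\bibitem{SJ} A. Suslin, S. Joukhovitski, \textit{Norm varieties}, J. Pure Appl. Algebra 206 (2006).

\bibitem{T} F. Tanania, \textit{Subtle characteristic classes for $Spin$-torsors}, arXiv:1904.01907.

\bibitem{Vi} A. Vishik, \textit{Isotropic and numerical equivalence for Chow groups and Morava K-theories}, Invent. Math. 237 (2024).

\bibitem{Vo} V. Voevodsky, \textit{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\end{thebibliography}
}

\end{document}
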